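\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\G}{{\mathcal G}} \newcommand{\HH}{{\mathcal H}}
\newcommand{\A}{{\mathcal A}} \newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}} \newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}} \newcommand{\PP}{{\mathcal P}}
\newcommand{\I}{{\mathcal I}} \newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\Fin}{\operatorname{Fin}} \newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Up}{\operatorname{Up}} \newcommand{\gr}{\operatorname{gr}}
\newcommand{\ran}{\operatorname{ran}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Categoricity Spectra of Abelian $p$-Groups}
\author{Claude}
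\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the categoricity spectrum of every computable Abelian $p$-group of finite Ulm length from its classical invariants, and we determine exactly which spectra occur. In particular, we characterize the $\Delta^0_2$ categorical Abelian $p$-groups. Their index set is $\Pi^0_5$ complete, and so is that of the $\Delta^0_2$ categorical equivalence structures, but the two classifications differ. The arithmetical degrees of categoricity of Abelian $p$-groups are $\mathbf 0$ and the degrees c.e.\ in and above some $\mathbf 0^{(2n+1)}$. Some direct sums of cyclic and quasicyclic groups have no degree of categoricity.
\end{abstract}

\section{Introduction and Preliminaries}

Two computable presentations of one structure need not be computably isomorphic, and a basic task of computable model theory is to measure how much information is needed to match them. Here we carry out this task for the Abelian $p$-groups of finite Ulm length. These include all Abelian $p$-groups for which arithmetical information is enough. Throughout, $p$ is a fixed prime, and \emph{group} means countable Abelian $p$-group unless we say otherwise.

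The \emph{categoricity spectrum} $\Spec(\A)$ of a computable structure $\A$ is the set of Turing degrees that compute an isomorphism between any two computable copies of $\A$. Thus $\A$ is \emph{$\Delta^0_{n+1}$ categorical} if and only if $\mathbf 0^{(n)}\in\Spec(\A)$; for $n=0$ we say \emph{computably categorical}. The least degree $\dd$ in the spectrum, if there is one, is the \emph{degree of categoricity} of $\A$. It is \emph{strong} if there are two computable copies between which every isomorphism computes $\dd$. Fokina, Kalimullin, and Miller \cite{FKM} introduced these spectra and degrees. They showed that each degree d.c.e.\ in and above some $\mathbf 0^{(n)}$ is the degree of categoricity of a structure built for the purpose. Miller \cite{Miller} found a field with no degree of categoricity.

Downey, Kach, Lempp, Lewis-Pye, Montalb\'an, and Turetsky \cite{DKLLMT} proved that computable categoricity is a $\Pi^1_1$ complete property, so classifications must be sought within particular classes. Goncharov \cite{G} and Smith \cite{Smith} classified the computably categorical Abelian $p$-groups. Melnikov and Ng \cite{MN} gave a criterion for torsion Abelian groups, and showed that it is optimal by proving that the index set is $\Pi^0_4$ complete. Barker \cite{Barker} treated higher levels for reduced $p$-groups, under effectiveness assumptions on the Ulm invariants.

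Calvert, Cenzer, Harizanov, and Morozov took up the problem of classifying the $\Delta^0_2$ categorical equivalence structures \cite{CCHM1} and Abelian $p$-groups \cite{CCHM2}. The difficult case is that of unbounded character with infinitely many infinite classes, or infinitely many quasicyclic summands. Kach and Turetsky \cite{KT} showed that such an equivalence structure can be $\Delta^0_2$ categorical. Downey, Melnikov, and Ng \cite{DMN1} proved that only the set of sizes of its finite classes matters. In \cite{DMN2}, which is the work closest to ours, they settled the question of \cite{CCHM2} about groups with finitely many quasicyclic summands. They also partially reduced the problem for groups of Ulm length $1$ to the problem for equivalence structures, using a uniform strengthening of $\Delta^0_2$ categoricity. Csima and Ng, in unpublished work reported in \cite{BFRS}, showed that every computable equivalence structure has degree of categoricity $\mathbf 0$, $\mathbf 0'$, or $\mathbf 0''$.

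To state our results, let $\G^0=\G$ and $\G^{n+1}=\bigcap_m p^m\G^n$. The group $\G$ has \emph{finite Ulm length} if some $\G^n$ is divisible. Let
\[
X(\G)=\{m<\omega: u_m(\G)\neq 0\},
\]
where the $u_m(\G)$ are the Ulm invariants. A function $F:\omega\to\omega\cup\{\infty\}$ is \emph{limitwise monotonic} (l.m.) if $\{(i,m):F(i)>m\}$ is c.e. Equivalently, $F$ is the limit of a nondecreasing computable approximation. We allow the value $\infty$, and put $\Fin(F)=\{i:F(i)<\infty\}$.

\begin{defn}
Let $X\subseteq\omega$. An l.m.\ function $F$ is \emph{$X$-admissible} if, whenever $F(i)$ is finite,
\[
F(i)\in X\quad\text{or}\quad (\exists j<i)\ F(j)=F(i)+1 .
\]
We write $\I(X)$ for the family of sets $\Fin(F)$, where $F$ is $X$-admissible.
\end{defn}

\begin{theorem}\label{thm:A}
A computable group $\G$ is $\Delta^0_2$ categorical if and only if either
\begin{enumerate}
\item $\G^1$ is finite, or
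\item $\G^1$ is divisible and every set in $\I(X(\G))$ is $\Delta^0_2$.
\end{enumerate}
The index set of the $\Delta^0_2$ categorical groups is $\Pi^0_5$ complete.
\end{theorem}

The condition on $X(\G)$ involves neither the prime nor the values of the nonzero Ulm invariants, and the last sentence shows that no criterion can have lower arithmetical complexity. The criterion is a special case of a formula for the whole spectrum (Theorem \ref{thm:formula}). We also find all values of that formula. For a family $\mathcal S$ of sets, let $\Up(\mathcal S)$ be the set of degrees that compute every member of $\mathcal S$.

\begin{theorem}\label{thm:B}
The categoricity spectra of the computable groups of finite Ulm length are exactly the set of all degrees and the sets
\[
\Up\{0^{(2n+1)},S_0,S_1,\dots\},
\]
where $n\in\omega$ and the sets $S_a$ are uniformly $\Sigma^0_{2n+2}$. The spectrum of a computable group of infinite Ulm length contains no arithmetical degree.
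\end{theorem}

For example, every degree c.e.\ in and above $\mathbf 0'$ is the degree of categoricity of a direct sum of cyclic and quasicyclic groups. Such sums have the same classical invariants as equivalence structures, where only three degrees occur. In fact, the two classes already differ on $\Delta^0_2$ categoricity, so the reduction of \cite{DMN2} does not extend to the plain notion.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item There is a $\Delta^0_2$ categorical equivalence structure whose associated group, with one summand $\Z(p^k)$ for each class of size $k\leq\infty$, has degree of categoricity $\mathbf 0''$.
\item The index set of the $\Delta^0_2$ categorical equivalence structures is $\Pi^0_5$ complete.
\end{enumerate}
\end{theorem}

In Section 2, we construct the computable groups that we need. The main new step there is Theorem \ref{thm:code}, which turns an admissible function into a group. In Section 3, we compute the spectrum of $\G$ from $X(\G)$ and $\G^1$, and show how to prescribe the upper bounds of $\I(X)$. Section 4 iterates these results to prove Theorems \ref{thm:A} and \ref{thm:B}, and Section 5 proves Theorem \ref{thm:C}.

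We refer to Soare \cite{Soare} for computability theory. We put $\infty\pm1=\infty$, write $1_Y$ for the characteristic function of $Y$, and assume that the code of a tuple is at least as large as each entry. Fix an effective list $(U_e)_{e\in\omega}$ of the l.m.\ functions, and let $U(\la e,j\ra)=U_e(j)$. We use three standard facts.
\begin{enumerate}
\item[(F1)] For l.m.\ $F$ and finite $m$, the oracle $0'$ decides whether $F(i)=m$. So $\Fin(F)$ is $\Sigma^0_2$, and it is computable from $0'$ together with any total function that bounds $F$ on $\Fin(F)$. Every $\Sigma^0_2$ set is, uniformly, of the form $\Fin(F)$.
\item[(F2)] Every $\Sigma^0_2$ set is, uniformly, the one-to-one projection of a $\Pi^0_1$ set of pairs.
\item[(F3)] For every $\Pi^0_5$ set $Q$, there are uniformly $\Sigma^0_2$ sets $S^z_a$ such that all $S^z_a$ are cofinite if $z\in Q$, and some $S^z_a$ is not $\Delta^0_2$ if $z\notin Q$. This follows by relativizing the $\Sigma^0_3$ completeness results of \cite[IV.3]{Soare} to $0'$.
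\end{enumerate}
All of our arguments relativize. If $\A$ is $Z$-computable, then $\Spec^Z(\A)$ is the set of degrees that compute $Z$ and compute an isomorphism between any two $Z$-computable copies of $\A$. The relativization of $\I(X)$ is $\I^Z(X)$.

\section{Computable Abelian $p$-Groups and Limitwise Monotonic Functions}

For algebraic background, see Kaplansky \cite{Kap}. We write $\G[p]=\{x:px=0\}$. By the \emph{height} of $x$ we mean $h(x)=\sup\{m<\omega:x\in p^m\G\}$, so that $h(x)=\infty$ exactly when $x\in\G^1$. In a computable group, $h$ is l.m.\ and $\G^1$ is a $0''$-computable group.

Let $\gr_m(\G)=p^m\G/p^{m+1}\G$. Multiplication by $p$ induces a linear map $\pi:\gr_m(\G)\to\gr_{m+1}(\G)$. If $x\in p^m\G$ represents a member of $\ker\pi$, then $px=py$ for some $y\in p^{m+1}\G$, and $x-y\in\G[p]$ represents the same member. Therefore
\[
u_m(\G)=\dim\ker\bigl(\pi:\gr_m(\G)\to\gr_{m+1}(\G)\bigr).
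\]
We write $u(\G)$ for the function $m\mapsto u_m(\G)$ on $\omega$. It is additive on direct sums, and $u(\G)=u(\G/\G^1)$. Also, the formation of $\ker\pi$ commutes with direct limits.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item If $h(x)=m<\infty$ and $h(px)>m+1$, then $m\in X(\G)$. Every member of $X(\G)$ is the height of an element of order $p$.
\item If $X(\G)$ is finite, then $\G^1$ is divisible and equals $p^n\G$ for some $n$. Hence $\G$ is the direct sum of $\G^1$ and a group of finite period.
\item Let $\A$ be a subgroup of a finite group $\PP$. Any homomorphism $\varphi:\A\to\G$ with $h_\G(\varphi(a))\geq h_\PP(a)$ for all $a$ extends to $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the description of $u_m$ above. For (2), take $n$ above every member of $X(\G)$. By (1) and induction on order, all elements of $p^n\G$ have infinite height, so $p^n\G=p^{n+1}\G$.

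For (3), choose $x\notin\A$ with $px\in\A$ and with the greatest height $m$ in $x+\A$. Then $h(cx+a)=\min\{m,h(a)\}$ for $0<c<p$ and $a\in\A$. Send $x$ to any $y\in p^m\G$ with $py=\varphi(px)$. The extended map still does not decrease heights, and we repeat.
\end{proof}

Next is an effective form of the Kaplansky--Mackey proof of Ulm's theorem. It shows, in particular, that $u(\G)$ and $\G^1$ determine $\G$ up to isomorphism.

\begin{lemma}\label{lem:ulm}
Let $\G_1$ and $\G_2$ be computable, with $u(\G_1)=u(\G_2)$. If $\dd\geq\mathbf 0'$ computes the sets $\G_1^1$ and $\G_2^1$ and an isomorphism $\varphi$ between them, then $\dd$ computes an isomorphism from $\G_1$ onto $\G_2$.
\end{lemma}

\begin{proof}
Consider the height-preserving isomorphisms $\psi:\A_1\to\A_2$ extending $\varphi$, where $\G_i^1\leq\A_i\leq\G_i$ and $\A_i/\G_i^1$ is finite. Such a map is given by finitely many pairs of elements. The degree $\dd$ decides whether given pairs define one: it checks that corresponding linear combinations have equal heights, and are matched by $\varphi$ when these heights are infinite. So it is enough to prove that these maps have the back-and-forth property.

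Let $x\notin\A_1$ and $px\in\A_1$. The heights in $x+\A_1$ are finite, and only finitely many occur, so we may assume that $m=h(x)$ is the greatest. Let $V_i$ be the image of $\A_i\cap p^m\G_i$ in $\gr_m(\G_i)$. Then $\bar x\notin V_1$. The spaces $V_i$ are finite, and $\psi$ induces an isomorphism between them that carries $V_1\cap\ker\pi$ onto $V_2\cap\ker\pi$.

Choose $y\in p^m\G_2$ with $py=\psi(px)$. Suppose that $\bar y\in V_2$, say $\bar y=\overline{\psi(a)}$ with $a\in\A_1\cap p^m\G_1$. Then $h(p(x-a))=h(p(y-\psi(a)))>m+1$, so $\bar x-\bar a\in\ker\pi\setminus V_1$. Since $u_m(\G_1)=u_m(\G_2)$, some $z\in(p^m\G_2)[p]$ has $\bar z\notin V_2$, and we replace $y$ by $y+z$. Thus we may assume that $\bar y\notin V_2$. Now
\[
h(cx+a)=\min\{m,h(a)\}=h(cy+\psi(a))\qquad(0<c<p,\ a\in\A_1),
\]
so $x\mapsto y$ extends $\psi$ as required. The other direction is symmetric.
\end{proof}

A \emph{$\Sigma^0_2$ character} is a function $u:\omega\to\omega\cup\{\infty\}$ such that $\{(m,k):u(m)>k\}$ is $\Sigma^0_2$. Its \emph{support} is $\{m:u(m)\neq0\}$. If $c\leq u$ is finite-valued and $0'$-computable, then $u-c$ is again a $\Sigma^0_2$ character. By an \emph{$s_1$-function} we mean a strictly increasing, finite-valued l.m.\ function. Its range is $\Delta^0_2$. The next two lemmas are variants of results of Khisamiev \cite{Kh92,Kh98}; see also \cite{CCHM1,CCHM2}.

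\begin{lemma}\label{lem:kh}
If $\G$ is computable, then $u(\G)$ is a $\Sigma^0_2$ character. If $X(\G)$ is infinite and $\G^1$ is not a divisible group of infinite rank, then there is an $s_1$-function with values in $X(\G)$.
\end{lemma}

\begin{proof}
We have $u_m(\G)>k$ if and only if there are $k+1$ elements of $(p^m\G)[p]$ with no nontrivial combination in $p^{m+1}\G$. This is a $\Sigma^0_2$ condition.

If $\G^1$ is not divisible, take $a\in\G^1\setminus p\G^1$ and let $W=\{y:py=a\}$. If $\G^1$ is divisible of finite rank, let $W$ consist of the nonzero elements of a c.e.\ complement of the finite space $\G^1[p]$ in $\G[p]$. In both cases $W$ is c.e., and the heights of its elements are finite, unbounded, and in $X(\G)$. So we can compute elements $y_m\in W$ with $h(y_m)>m$. Put $f(0)=h(y_0)$ and $f(n+1)=\max\{h(y_m):m\leq f(n)\}$.
\end{proof}

We say that $F$ \emph{lists} $u$ if $|F^{-1}(m)|=u(m)$ for all finite $m$.

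\begin{lemma}\label{lem:list}
Let $u$ be a $\Sigma^0_2$ character, and let $b:\omega\to\omega$ be $0'$-computable.
\begin{enumerate}
\item We can uniformly find an l.m.\ $F$ listing $u$ such that $F^{-1}(\infty)$ is infinite and c.e., and $F(i)=m<\infty$ implies $i\geq b(m)$.
\item If $f$ is an $s_1$-function with values in the support of $u$, then there is a finite-valued l.m.\ $F$ listing $u$ such that $F(i)=m\notin\ran f$ implies $i\geq b(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (F2), take a $\Pi^0_1$ set $R$ of quadruples $\la m,k,t,w\ra$ that projects one-to-one onto $\{(m,k,t):k<u(m),\ t=b(m)\}$. Let $F(\la m,k,t,w\ra)$ be $m$ on $R$, and $\infty$ off $R$.

(2) Apply this construction to $u-1_{\ran f}$. Enumerate the complement of $R$ without repetition as $i_0,i_1,\dots$, and choose a computable increasing sequence of even numbers $e_s\geq i_s$. Change the value at $i_s=\la m,k,t,w\ra$ from $\infty$ to $f(e_s)$. Since $f(e_s)\geq m$, the function remains l.m. Finally, move the value at each $i$ to $2i$, and place the values $f(e)$ with $e\notin\{e_s:s\in\omega\}$ at the odd arguments.
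\end{proof}

We build groups by \emph{adjoining roots}. Start with a computable group $\A$, and effectively add generators $z_0,z_1,\dots$, each with one relation that equates $pz_n$ with an element already present. Every element has a unique normal form $a+\sum c_nz_n$ with $a\in\A$ and $0\leq c_n<p$, so the result is a computable group. A \emph{chain of length $l\leq\infty$ below $x$} consists of $l$ new generators with $pz_1=x$ and $pz_{j+1}=z_j$. The lengths of our chains may be given by an l.m.\ function. For example, if $F$ is l.m., then chains of lengths $F(i)+1$ below $0$ give a computable group
\[
\C_F=\bigoplus_i\Z(p^{F(i)+1})
\]
with computable coordinates. The first element of the $i$th chain has height $F(i)$, and $F$ lists $u(\C_F)$.

The following theorem is a form of the jump inversion of Khisamiev \cite{Kh92} and of Ash, Knight, and Oates \cite{AKO}; see also \cite{DMN0}. We give a proof, since we need to control the presentation of $\G^1$ as well as its isomorphism type.

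\begin{theorem}\label{thm:lift}
Let $f$ be an $s_1$-function, and let $\HH$ be a $0''$-computable group. There is a computable group $\G$ such that $u(\G)=1_{\ran f}$ and $\G^1$ is $0''$-computably isomorphic to $\HH$. If $\HH$ is infinite, we may also require either one of the following:
\begin{enumerate}
\item[(a)] $\G^1$ has an infinite c.e.\ subset;
\item[(b)] every enumeration of an infinite subset of $\G^1$ computes $0''$.
\end{enumerate}
The construction for (b) is uniform in $f$ and $\HH$.
\end{theorem}

\begin{proof}
If $\HH=0$, take $\C_f$. Otherwise, we first choose a computable group $\K$, and identify it with a $0''$-computable subgroup of $\HH$ by a $0''$-computable isomorphism. For (b), take $\K=0$. In the other cases, take $\K=\HH[p]$ if this is infinite. If $\HH[p]$ is finite, then $\HH$ is a finite sum of cyclic and quasicyclic groups, and we may take $\K=\HH$ by the theorem of Goncharov and Smith (Theorem \ref{thm:gs} below) relative to $0''$.

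The group $\K$ arises from $0$ by adjoining a computable sequence of roots $b_j$. Then $\HH$ arises from $\K$ by adjoining a $0''$-computable sequence of roots $a_n$, with $pa_n=r_n$, where $r_n$ is a formal combination of the $b_j$ and $a_0,\dots,a_{n-1}$. Either sequence may be finite or empty. Fix a $0'$-computable approximation to $(r_n,0''(n))$, let $t_n$ be the least stage from which it is constant, and put $\rho(n)=(r_n,0''(n),t_n)$. The set of finite initial segments of $\rho$ is $\Pi^0_2$.

Our \emph{symbols} are the $b_j$, with their relations, and one symbol $a_\sigma$ for each nonempty finite sequence $\sigma$ of triples of this syntactic form. If $\sigma$ has length $n+1$, the relation for $a_\sigma$ equates $pa_\sigma$ with the combination in $\sigma(n)$, with each $a_q$ replaced by $a_{\sigma\restriction(q+1)}$. Let $\prec$ be the transitive closure of ``occurs on the right side of the relation for.'' Each symbol has a finite set of predecessors, which we can compute. Call the $b_j$, and the $a_\sigma$ with $\sigma\subseteq\rho$, \emph{true}, and call the other symbols \emph{false}. The true symbols form a nonempty $\Pi^0_2$ set closed under predecessors. Choose an l.m.\ $V$ such that $V(y)=\infty$ exactly when $y$ is true.

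Enumerate the pairs $\la z,k\ra$ such that $V(y)\geq\la z,k\ra$ for all $y\preceq z$. When $\la z,k\ra$ appears, adjoin all symbols $y\preceq z$ not yet present, predecessors first. Then give each $y\preceq z$ a new \emph{ticket}, which is the least number not yet used as one. Do this in an order such that $y'$ gets a larger ticket than $y$ whenever $y'\prec y$. Every number becomes a ticket of exactly one symbol. A true symbol gets infinitely many tickets. A false symbol $y$ that is adjoined has a last ticket $e(y)$, and $e(y')>e(y)$ if $y'\prec y$ is also false.

For each ticket $e$, adjoin a chain below its owner, of length $f(e)$ if $e$ is the owner's last ticket, and of length $f(e)+1$ otherwise. These lengths are l.m., so we obtain a computable group $\G$. Let $c_e$ be the last element of the chain for $e$, or the owner if the chain is empty.

By uniqueness of normal forms, the true symbols generate a subgroup $\HH^*$ that is $0''$-computably isomorphic to $\HH$. Clearly $\HH^*\subseteq\G^1$. Each false symbol $y$ in $\G$ equals $p^{f(e(y))}c_{e(y)}$. Hence $\G/\HH^*$ is presented by the generators $c_e$ with one relation for each $e$. If $y$ owns $e$, this relation is
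\[
p^{f(e)+1}c_e=
\begin{cases}
0 & \text{if $y$ is true},\\
p^{f(e(y))}c_{e(y)} & \text{if $y$ is false and $e<e(y)$},\\
\sum_{y'}k_{y'}\,p^{f(e(y'))}c_{e(y')} & \text{if $y$ is false and $e=e(y)$}.
\end{cases}
\]
In the last line, $y'$ ranges over the false symbols in the relation for $y$, and $k_{y'}$ is the coefficient of $y'$ there. All tickets on the right exceed $e$. Since $f$ is strictly increasing, the relation has the form $p^{f(e)+1}(c_e-d_e)=0$, where $d_e$ is a combination of the generators on the right. The passage from $e$ to the tickets in $d_e$ is well founded, because $\prec$ is. So the elements $c_e-d_e$ form a basis of the free Abelian group on the $c_e$, and $\G/\HH^*\cong\C_f$. It follows that $\G^1=\HH^*$ and $u(\G)=1_{\ran f}$.

For (a), the $b_j$ form an infinite c.e.\ subset of $\G^1$. For (b), the normal forms of infinitely many elements of $\G^1$ involve infinitely many symbols $a_\sigma$, all of them true. From these we read off $\rho$, and hence $0''$.
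\end{proof}

Here is the connection between groups and admissible functions. List a computable infinite group $\G$ as $g_0,g_1,\dots$ so that $pg$ precedes $g$ whenever $g\neq0$. By Lemma \ref{lem:alg}(1), the function $i\mapsto h(g_i)$ is $X(\G)$-admissible. Therefore
\begin{equation}\label{eq:heights}
\G^1\text{ is computable from a member of }\I(X(\G)).
\end{equation}
We now prove a converse. An admissible function may take a value many times, but the group that we build uses each member of $X$ at most once.

\begin{theorem}\label{thm:code}
Let $F$ be $X$-admissible. There are a $\Delta^0_2$ set $Y\subseteq X$ and a computable group $\G$ such that $u(\G)=1_Y$ and $\Fin(F)$ is computable from $0'$ and the set $\G^1$.
\end{theorem}

\begin{proof}
\emph{Step 1: a tree.} For a nonempty finite set $\sigma\subseteq\omega$, let $\sigma^-=\sigma\setminus\{\max\sigma\}$. Define
\[
w(\emptyset)=\infty,\qquad w(\sigma)=\min\{F(\max\sigma),\ w(\sigma^-)-1\}.
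\]
Thus $F(j)\geq w(\sigma)$ for $j\in\sigma$. Let $T$ consist of the nonempty $\sigma$ such that $\max\sigma\leq w(\sigma)$, and $F(j)<w(\sigma)$ for every $j<\max\sigma$ outside $\sigma$. Then $T$ is closed under nonempty initial segments.

The function $w$ takes no finite value twice on $T$. Indeed, all $\sigma\in T$ with $w(\sigma)=m$ are initial segments of $\{j:F(j)\geq m\}$, and a finite value of $w$ strictly decreases under end extension.

Call $\sigma\in T$ a \emph{gap} if $w(\sigma)+1<w(\sigma^-)$, and let $Y$ be the set of values of $w$ at gaps. We claim that $Y\subseteq X$. If $\sigma$ is a gap with value $m$, then $F(\max\sigma)=m$. If $m\notin X$, then $F(j)=m+1$ for some $j<\max\sigma$. By the definition of $T$, we have $j\in\sigma^-$. So $w(\sigma^-)\leq m+1$, a contradiction.

\emph{Step 2: finite groups.} Let $(F_t)$ be a nondecreasing computable approximation to $F$, with $F_t\leq t$. Define $w_t$, $T_t$, the gaps of $T_t$, and $Y_t$ from $F_t$ in the same way. Then $T_t$ is finite, and $w_t$ is one-to-one on it. The values $w_t(\sigma)$ increase to $w(\sigma)$, and each $\sigma\in T$ belongs to $T_t$ for all large $t$. Whether $m\in Y_t$ depends only on the numbers $\min\{F_t(j),2m+2\}$ for $j\leq m$, and $Y$ depends on $F$ in the same way. Hence $Y=\lim_tY_t$ is $\Delta^0_2$.

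Let $\PP_t$ be the direct sum of cyclic groups $\la g_\tau\ra$ of order $p^{w_t(\tau)+1}$, one for each gap $\tau$ of $T_t$. Thus $u(\PP_t)=1_{Y_t}$. Put $a^t_\emptyset=0$, and for $\sigma\in T_t$ put
\[
a^t_\sigma=\sum_\tau p^{\,w_t(\tau)+|\tau|-|\sigma|}\,g_\tau ,
\]
where $\tau$ ranges over the gaps that are initial segments of $\sigma$. There is such a $\tau$, since every singleton in $T_t$ is a gap. Along the initial segments of $\sigma$, the quantity $w_t(\tau)+|\tau|$ is nonincreasing and drops exactly at gaps. So the least exponent in the sum is $w_t(\sigma)$. It occurs at the last gap $\tau$, and that term is nonzero because $w_t(\sigma)\leq w_t(\tau)$. We obtain
\[
h(a^t_\sigma)=w_t(\sigma),\qquad p\,a^t_\sigma=a^t_{\sigma^-}.
\]
These heights are distinct. So for $0\leq c_\sigma<p$, the height of $\sum c_\sigma a^t_\sigma$ is $\min\{w_t(\sigma):c_\sigma\neq0\}$. In particular, this sum is nonzero unless all $c_\sigma$ vanish.

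It follows that the subgroup generated by the $a^t_\sigma$ with $\sigma\in T_t\cap T_{t+1}$ is presented by the relations $pa^t_\sigma=a^t_{\sigma^-}$. On this subgroup, $a^t_\sigma\mapsto a^{t+1}_\sigma$ defines a homomorphism that does not decrease heights. By Lemma \ref{lem:alg}(3), it extends to a homomorphism $\varphi_t:\PP_t\to\PP_{t+1}$, which we find by a finite search.

\emph{Step 3: the limit.} Let $\PP$ be the direct limit of this system. The maps need not be one-to-one. The height of an element of $\PP$ is the supremum of the heights of its representatives. So if $\sigma\in T_s$ for all $s\geq t$, then $a^t_\sigma$ represents an element of height $w(\sigma)$. By Lemma \ref{lem:alg}(1), applied at the gaps of $T$, we have $u(\PP)\geq1_Y$. Since $\ker\pi$ commutes with direct limits, we also have $u(\PP)\leq1_Y$.

To get a computable group, we make the relations of $\PP$ divisible instead of zero. Let $\G$ arise from $\bigoplus_t\PP_t$ by adjoining an infinite chain below $x-\varphi_t(x)$ for every $t$ and every $x\in\PP_t$. The chains generate a divisible subgroup $\D$ with $\G/\D\cong\PP$. As $\D$ is a direct summand, the quotient map preserves heights, and $u(\G)=1_Y$. Finally,
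\[
F(i)=\infty\iff(\exists\sigma\ni i)(\exists t)\,[\,(\forall s\geq t)(\sigma\in T_s)\ \&\ a^t_\sigma\in\G^1\,].
\]
From left to right, take $\sigma=\{j\leq i:F(j)=\infty\}\in T$. From right to left, $F(i)\geq w(\sigma)=\infty$. Thus both $\Fin(F)$ and its complement are c.e.\ in $0'$ and $\G^1$.
\end{proof}

\section{Categoricity Spectra of Abelian $p$-Groups}

We begin with the classification at the computable level. It holds relative to any oracle; see also \cite{CCHM2}.

\begin{theorem}[Goncharov \cite{G}, Smith \cite{Smith}]\label{thm:gs}
A computable group is computably categorical if and only if, apart from a finite direct summand, it is either divisible or of the form $\Z(p^\infty)^r\oplus\bigoplus_\omega\Z(p^k)$ with $r$ and $k$ finite.
\end{theorem}

We say that these groups have \emph{Goncharov--Smith form}. We say that $\G$ \emph{codes} a set $S$ if it has two computable copies between which every isomorphism computes $S$. The next two lemmas provide the coding of $0'$ and of $0''$.

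\begin{lemma}\label{lem:one}
Let $\G_1$ be computable, with $X(\G_1)$ infinite, and suppose that $\G_1^1$ is either finite or divisible of infinite rank. There is a computable $\G_2\cong\G_1$ such that $\G_2^1$ is c.e.\ and every isomorphism $\theta:\G_1\to\G_2$ computes $0'$.
\end{lemma}

\begin{proof}
Let $u=u(\G_1)$. If $\G_1^1$ is infinite, let $(x_n)$ be any increasing $0'$-computable sequence in $X(\G_1)$. If $\G_1^1$ is finite, take $f$ from Lemma \ref{lem:kh}, put $f_j(e)=f(3e+j)$, and let $x_n=f_2(n)$. Using $0'$, find $t_n$ so large that some element $g\leq t_n$ of $\G_1$ has order $p$ and height $x_n$, and the enumeration of $0'$ below $n$ is complete by stage $t_n$. Let $b(x_n)=t_{n+1}$, and let $b$ be $0$ elsewhere.

We let $\G_2=\G_0\oplus\C_F$, with $F$ chosen for this $b$ as follows. In the infinite case, $\G_0=0$, and $F$ comes from Lemma \ref{lem:list}(1) for $u$. In the finite case, $\G_0$ comes from Theorem \ref{thm:lift} for $f_0$ and $\G_1^1$, and $F$ comes from Lemma \ref{lem:list}(2) for $u-1_{\ran f_0}$ and $f_1$. In both cases, $\G_2\cong\G_1$ and $\G_2^1$ is c.e.

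An element of $\G_2$ of order $p$ and height $x_n$ has a coordinate of order $p$ and height $x_n$. Since $x_n\notin X(\G_0)$, this is the $i$th coordinate in $\C_F$ for some $i$ with $F(i)=x_n$. Thus $i\geq t_{n+1}$. Put $s_0=t_0$, and let $s_{n+1}$ be the largest $i$ such that some $\theta(g)$ with $g\leq s_n$ has a nonzero $i$th coordinate. By induction, $s_n\geq t_n$. Since $\theta$ computes $(s_n)$, it computes $0'$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\G$ be computable, with $\G^1$ infinite, and suppose that there is an $s_1$-function $f$ with values in $X(\G)$. For any $0''$-computable copies $\HH_1,\HH_2$ of $\G^1$, there are computable copies $\G_1,\G_2$ of $\G$ such that every isomorphism $\theta:\G_1\to\G_2$ computes $0''$ and an isomorphism from $\HH_1$ onto $\HH_2$. Consequently,
\[
\Spec(\G)=\Spec^{0''}(\G^1).
\]
\end{lemma}

\begin{proof}
Put $f_j(e)=f(2e+j)$. Apply Theorem \ref{thm:lift} to $f_0$, using (a) for $\HH_1$ and (b) for $\HH_2$. To each resulting group add the summand $\C_F$, where $F$ comes from Lemma \ref{lem:list}(2) for $u(\G)-1_{\ran f_0}$ and $f_1$. This gives copies $\G_1$ and $\G_2$ of $\G$. An isomorphism $\theta$ carries an infinite c.e.\ subset of $\G_1^1$ into $\G_2^1$, so it computes $0''$. It therefore computes the composite $\HH_1\to\G_1^1\to\G_2^1\to\HH_2$. This proves one inclusion between the spectra, and Lemma \ref{lem:ulm} gives the other.
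\end{proof}

\begin{theorem}\label{thm:step}
Let $\G$ be a computable group that does not have Goncharov--Smith form, and let $X=X(\G)$.
\begin{enumerate}
\item If $X$ or $\G^1$ is finite, then $\G$ codes $0'$, and $\Spec(\G)=\Up\{0'\}$.
\item If $X$ and $\G^1$ are infinite and $\G^1$ is divisible, then $\G$ codes $0'\oplus S$ for each $S\in\I(X)$, and $\Spec(\G)=\Up(\{0'\}\cup\I(X))$.
\item If $\G^1$ is infinite and not divisible, then $\Spec(\G)=\Spec^{0''}(\G^1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In any two computable copies, the subgroups $\G_i^1$ are finite, or else they are c.e.\ and divisible by Lemma \ref{lem:alg}(2). So they are $0'$-computably isomorphic, and $\mathbf 0'\in\Spec(\G)$ by Lemma \ref{lem:ulm}.

If $X$ is infinite, then $\G$ codes $0'$ by Lemma \ref{lem:one}. If $X$ is finite, then $\G$ is a direct sum of cyclic and quasicyclic groups of finitely many types, and it has a copy $\G_1$ in which $h$ is computable. As $\G$ does not have Goncharov--Smith form, two types $\Z(p^{m+1})$ and $\Z(p^{n+1})$, with $m<n\leq\infty$, occur infinitely often. Let $F(i)=n$ for $i\in0'$, and $F(i)=m$ otherwise. Then $\G_1\oplus\C_F\cong\G_1$, and any isomorphism between these groups computes $F$, and hence $0'$.

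(2) Let $\dd\in\Up(\{0'\}\cup\I(X))$, and let $\G_1,\G_2$ be computable copies of $\G$. By \eqref{eq:heights}, $\dd$ computes $\G_1^1$ and $\G_2^1$. These groups are divisible, so they are $\dd$-computably isomorphic. Now Lemma \ref{lem:ulm} shows that $\dd\in\Spec(\G)$.

It remains to code $0'\oplus S$, where $S=\Fin(F)$ and $F$ is $X$-admissible. If there is an $s_1$-function with values in $X$, then $\G$ even codes $0''$, by Lemma \ref{lem:two}. Suppose that there is none. Take $Y$ and a group $\G_0$ from Theorem \ref{thm:code} for $F$. Let $\G_1=\G_0\oplus\C_{F'}$, where $F'$ is an l.m.\ function listing $u(\G)-1_Y$. Then $u(\G_1)=u(\G)$. By Lemma \ref{lem:kh}, both $\G^1$ and $\G_1^1$ are divisible of infinite rank, so $\G_1\cong\G$. Take $\G_2$ from Lemma \ref{lem:one}. Any isomorphism from $\G_1$ onto $\G_2$ computes $0'$, hence $\G_2^1$, and hence $\G_1^1$. So it computes $\G_0^1$, and therefore $S$.

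(3) By Lemma \ref{lem:alg}(2), $X$ is infinite. Apply Lemmas \ref{lem:kh} and \ref{lem:two}.
\end{proof}

Next we ask what $\I(X)$ can be. An admissible function may contain a run of values $v+L,\dots,v+1,v$, of which only $v+L$ has to lie in $X$. If the approximations to the first few values go off to infinity, then the largest finite value moves \emph{down}, although every approximation moves up. This lets the run avoid finitely many given l.m.\ values.

By a \emph{request for $n$} we mean a tuple $(y;j_1,\dots,j_{2n})$ of natural numbers. For a partial function $\psi$, we regard $\psi(n)$ as undefined unless it is a request for $n$.

\begin{lemma}\label{lem:run}
From an index of a partial $0'$-computable function $\psi$, we can find an l.m.\ function $B(n,l)$, defined for $l\leq2n$, with the following properties.
\begin{enumerate}
\item If $\psi(n)$ is undefined, then $B(n,l)=\infty$ for all $l$.
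\item If $\psi(n)=(y;j_1,\dots,j_{2n})$, then there are $v\geq y$ and $L\leq 2n$ such that $B(n,l)=v+l$ for $l\leq L$, $B(n,l)=\infty$ for $l>L$, and $v+L\neq U(j_r)$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi(n)=q$ as $(\exists w)(\forall t)R(n,q,w,t)$, with $R$ computable. Fix $n$. Go through the candidates $(q,w)$, where $q$ is a request for $n$, and move to the next one whenever the current one is refuted. On adopting a candidate with $q=(y;j_1,\dots,j_{2n})$, choose $v\geq y$ above all values assigned so far.

At stage $t$, let $L_t$ be the largest $l\leq2n$ such that, for at least $l$ indices $r$, the current approximation to $U(j_r)$ is less than $v+l$. Note that $l=0$ always qualifies. Approximate $B(n,l)$ by $v+l$ if $l\leq L_t$, and by $v+l+t$ otherwise. While the candidate is unchanged, $L_t$ is nonincreasing. So the approximation to $B$ is nondecreasing.

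If $\psi(n)$ is undefined, then $v$ tends to infinity. Otherwise there is a last candidate, and it has $q=\psi(n)$. Then $L_t$ settles at the largest $L\leq 2n$ such that $U(j_r)<v+L$ for at least $L$ indices $r$. If some $U(j_r)$ were equal to $v+L$, then $L+1$ would also have this property.
\end{proof}

\begin{theorem}\label{thm:real}
From a uniformly $\Sigma^0_2$ sequence $(S_a)_{a\in\omega}$, we can uniformly construct an infinite $\Delta^0_2$ set $X$ such that:
\begin{enumerate}
\item each $S_a$ is computable from a member of $\I(X)$;
\item each member of $\I(X)$ is computable from $0'\oplus S_0\oplus\dots\oplus S_e$ for some $e$;
\item $\Fin(F)$ is $\Delta^0_2$ for each l.m.\ $F$ whose finite values all lie in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By adding a first term, we may assume that $S_0=\omega$. Let $n_s=\la a_s,k_s\ra$, for $s\in\omega$, be a $0'$-computable enumeration of $\{\la a,k\ra:k\in S_a\}$ without repetition. Call $j$ a \emph{top} of $U_e$ if $U_e(j)$ is finite and no $j'<j$ has $U_e(j')=U_e(j)+1$. Thus $U_e$ is $X$-admissible if and only if its values at tops lie in $X$.

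\emph{Construction.} With oracle $0'$, we define a partial function $\psi$ and numbers $x_0<x_1<\cdots$. By the recursion theorem relative to $0'$, we may use the function $B$ that Lemma \ref{lem:run} gives for $\psi$. Let $y_0=0$.

At step $s$, put $n=n_s$. For $e<n$, let
\[
g_{e,s}=\min\{U_e(j): j\leq s\ \&\ U_e(j)\geq y_s\},
\]
where $\min\emptyset=\infty$. The oracle finds the finite set of $j$ involved, and hence an argument at which $U$ takes the value $g_{e,s}$. Let $\psi(n)$ be the request consisting of $y_s$, these $n$ arguments, and $0,\dots,n-1$. Now $B(n,0)$ is finite, so the oracle can find the numbers $v$ and $L$ of Lemma \ref{lem:run}. Put $x_s=v+L$ and $y_{s+1}=x_s+1$. We have $x_s\geq y_s$ and
\begin{equation}\label{eq:avoid}
x_s\neq U(j)\ \text{ for } j<n_s,\qquad x_s\neq g_{e,s}\ \text{ for } e<n_s .
\end{equation}
Ask whether there is an $e<a_s$, not yet defeated, such that $U_e$ has a top $j\leq s$ with value $x_s$. If so, \emph{omit} $x_s$ and declare the least such $e$ \emph{defeated}. Otherwise, put $x_s$ into $X$.

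\emph{Verification.} For each $a$, at most $a$ of the numbers $x_s$ with $a_s=a$ are omitted. So $X$ is infinite, and it is $\Delta^0_2$ because it is enumerated in increasing order. If $e$ is defeated, then $U_e$ is not $X$-admissible.

(1) Fix $a$, and discard the finitely many $k$ such that $\la a,k\ra=n_s$ for an omitted $x_s$. For each remaining $k$ in turn, put $n=\la a,k\ra$ and list $B(n,2n),\dots,B(n,1),B(n,0)$. The resulting function is $X$-admissible, and $B(n,0)$ is finite if and only if $k\in S_a$.

(2) Let $U_e$ be $X$-admissible, and suppose that $U_e(i)$ is finite. There is a top $j\leq i$ with $U_e(i)\leq U_e(j)$, and $U_e(j)=x_s\in X$ for some $s$. If $a_s>e$, then $s<j$, since otherwise $x_s$ would have been omitted. If $a_s\leq e$, we use the inequality $n_s\leq\la e,j\ra$, which follows from \eqref{eq:avoid}. Thus $s$ belongs to the finite set
\[
\{s:s<i\}\ \cup\ \{s: a_s\leq e\ \&\ (\exists j\leq i)\ n_s\leq\la e,j\ra\}.
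\]
Given $i$, the oracle $0'\oplus S_0\oplus\dots\oplus S_e$ computes a complete list of this set. So it computes a bound for $U_e$ on $\Fin(U_e)$, and (F1) applies.

(3) Let all finite values of $U_e$ lie in $X$, and suppose that $U_e(j)=x_s$ with $j\leq s$ and $e<n_s$. By \eqref{eq:avoid}, we have $y_s\leq g_{e,s}<x_s$. Then $g_{e,s}$ is a finite value of $U_e$ outside $X$, a contradiction. Hence $U_e(j)=x_s$ implies that $s<j$, or that $s$ is one of the finitely many steps with $n_s\leq e$. Again (F1) applies.
\end{proof}

\begin{cor}\label{cor:real}
For $X$ as in Theorem \ref{thm:real}, the group
\[
\G_X=\bigoplus_\omega\Z(p^\infty)\oplus\bigoplus_{m\in X}\Z(p^{m+1})
\]
has a computable copy, found uniformly, and $\Spec(\G_X)=\Up\{0',S_0,S_1,\dots\}$.
\end{cor}

\begin{proof}
Use Lemma \ref{lem:list}(1), Theorem \ref{thm:step}(2), and Theorem \ref{thm:real}(1),(2).
\end{proof}

\section{Groups of Greater Length}

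If $\G$ is computable, then $\G^n$ is $0^{(2n)}$-computable, and
\[
X(\G^n)=\{m:u_{\omega\cdot n+m}(\G)\neq0\}.
\]
Iterating Theorem \ref{thm:step} gives the general formula.

\begin{theorem}\label{thm:formula}
Let $\G$ be a computable group. If $\G$ has infinite Ulm length, then every degree in $\Spec(\G)$ computes every arithmetical set. Otherwise, let $n$ be least such that $\G^{n+1}$ is finite or divisible, and put $Z=0^{(2n)}$ and $X=X(\G^n)$.
\begin{enumerate}
\item If $\G^n$ has Goncharov--Smith form, then $\Spec(\G)=\Up\{Z\}$.
\item If it does not, and $X$ or $\G^{n+1}$ is finite, then $\Spec(\G)=\Up\{Z'\}$.
\item In the remaining case, $\Spec(\G)=\Up(\{Z'\}\cup\I^Z(X))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\G^1,\dots,\G^k$ are infinite and not divisible. Then $k$ applications of Theorem \ref{thm:step}(3), relativized, give $\Spec(\G)=\Spec^{0^{(2k)}}(\G^k)$. For infinite Ulm length, this holds for every $k$. Otherwise, take $k=n$, and apply Theorems \ref{thm:gs} and \ref{thm:step} to $\G^n$ relative to $Z$.
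\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The assertion about infinite Ulm length is contained in Theorem \ref{thm:formula}. The spectra in cases (1) and (2) of that theorem have the required form, since for $n>0$ we have $\Up\{0^{(2n)}\}=\Up\{0^{(2n-1)},0^{(2n)}\}$. For case (3), we argue with $n=0$; the general case is its relativization. Let $Q(e,i,m)$ say that if $i$ is a top of $U_e$ with value $m$, then $m\in X$. This is a $\Sigma^0_2$ condition. Hence the sets
\[
S_e=\{k\in\Fin(U_e):(\forall i,m\leq k)\,Q(e,i,m)\}
\]
are uniformly $\Sigma^0_2$. If $U_e$ is $X$-admissible, then $S_e=\Fin(U_e)$, and otherwise $S_e$ is finite. So these sets have the same upper bounds as $\I(X)$.

Conversely, let $(S_a)$ be uniformly $\Sigma^0_{2n+2}$. Corollary \ref{cor:real}, relative to $0^{(2n)}$, gives an infinite $0^{(2n)}$-computable group $\HH_n$ with
\[
\Spec^{0^{(2n)}}(\HH_n)=\Up\{0^{(2n+1)},S_0,S_1,\dots\}.
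\]
For $k=n-1,\dots,0$, apply Theorem \ref{thm:lift}(b) relative to $0^{(2k)}$, with $f(e)=e$. This gives a $0^{(2k)}$-computable group $\HH_k$ with $X(\HH_k)=\omega$ and $\HH_k^1\cong\HH_{k+1}$. By Lemma \ref{lem:two},
\[
\Spec^{0^{(2k)}}(\HH_k)=\Spec^{0^{(2k+2)}}(\HH_{k+1}).
\]
So $\HH_0$ is a computable group of finite Ulm length with the desired spectrum. Note that it is obtained uniformly from $(S_a)$.
\end{proof}

The case $n=0$ of the next result is Theorem \ref{thm:A}.

\begin{theorem}\label{thm:even}
A computable group $\G$ is $\Delta^0_{2n+2}$ categorical if and only if either $\G^{n+1}$ is finite, or $\G^{n+1}$ is divisible and every set in $\I^{0^{(2n)}}(X(\G^n))$ is $\Delta^0_{2n+2}$. The index set of these groups is $\Pi^0_{2n+5}$ complete.
\end{theorem}

\begin{proof}
If $X$ is finite, then the finite values of an $X$-admissible function are bounded, so every set in $\I^Z(X)$ is $Z'$-computable. Let $k$ be least such that $\G^{k+1}$ is finite or divisible, with $k=\infty$ if there is none. We apply Theorem \ref{thm:formula}. If $k>n$, then both sides of the equivalence fail. If $k<n$, then $\mathbf 0^{(2n)}\in\Spec(\G)$ and $\G^n$ is finite or divisible, so both sides hold. If $k=n$, the equivalence follows from the three cases of that theorem.

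For the upper bound, we count quantifiers relative to $0^{(2n)}$. Finiteness of $\G^{n+1}$ is $\Sigma^0_3$, and its divisibility is $\Pi^0_4$. Admissibility of $U_e$ is $\Pi^0_3$, and ``$\Fin(U_e)$ is $\Delta^0_2$'' is $\Sigma^0_4$. So the criterion is $\Pi^0_5$ relative to $0^{(2n)}$.

For hardness, let $Q$ be $\Pi^0_{2n+5}$, and take the sets $S^z_a$ from (F3) relative to $0^{(2n)}$. The preceding proof gives, uniformly in $z$, a computable group with spectrum $\Up\{0^{(2n+1)},S^z_0,S^z_1,\dots\}$. This group is $\Delta^0_{2n+2}$ categorical if and only if $z\in Q$.
\end{proof}

\begin{cor}\label{cor:deg}
\begin{enumerate}
\item The degrees of categoricity of the computable groups of finite Ulm length are exactly $\mathbf 0$ and the degrees c.e.\ in and above $\mathbf 0^{(2n+1)}$ for some $n$. Whenever such a group has a degree of categoricity, that degree is strong.
\item Some computable direct sum of cyclic and quasicyclic groups has no degree of categoricity.
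\end{enumerate}
\end{cor}

\begin{proof}
By the exact pair theorem of Kleene, Post, and Spector, every countable ideal of Turing degrees is the set of common lower bounds of two degrees. So if $\mathcal S$ is countable and $\Up(\mathcal S)$ has a least element, that element is the degree of a finite join of members of $\mathcal S$. With Theorem \ref{thm:B}, this gives the list of degrees in (1).

Let $\dd$ be the degree of categoricity of $\G$, and use the notation of Theorem \ref{thm:formula}. The family $\I^Z(X)$ is closed under joins, since admissible functions can be interleaved. So in the three cases, $\dd$ is the degree of $Z$, of $Z'$, or of $Z'\oplus S$ for a single $S\in\I^Z(X)$. Thus $\G^n$ has two $Z$-computable copies such that every isomorphism between them, together with $Z$, computes $\dd$. This is trivial in the first case, and follows from Theorem \ref{thm:step} in the others. Now $n$ applications of Lemma \ref{lem:two}, relativized, show that $\dd$ is strong.

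For (2), the Friedberg--Muchnik construction relative to $0'$ gives uniformly $\Sigma^0_2$ sets such that $S_{a+1}\not\leq_T0'\oplus S_0\oplus\dots\oplus S_a$ for all $a$. Apply Corollary \ref{cor:real} and the first paragraph.
\end{proof}

\section{Categoricity of Equivalence Structures}

For a $\Sigma^0_2$ character $u$, let $\E(u)$ be the equivalence structure with infinitely many infinite classes and $u(m)$ classes of size $m+1$. An l.m.\ function $F$ gives a computable equivalence structure $\E_F$ whose $i$th class has size $F(i)+1$. By Lemma \ref{lem:list}(1), $\E(u)$ has a computable copy, found uniformly, in which the union of the infinite classes is c.e. The following lemma restates the observation, used in \cite{CCHM1,KT,DMN1}, that the only obstacle to a $\Delta^0_2$ isomorphism is the recognition of infinite classes.

\begin{lemma}\label{lem:eq}
$\E(u)$ is $\Delta^0_2$ categorical if and only if $\Fin(F)$ is $\Delta^0_2$ for every l.m.\ $F$ such that $|F^{-1}(m)|\leq u(m)$ for all finite $m$.
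\end{lemma}

\begin{proof}
If the condition holds, then $0'$ computes the size of every class in any computable copy, and can match classes of equal size.

Conversely, let $\E(u)$ be $\Delta^0_2$ categorical, and let $F$ be as stated. Outside the c.e.\ set $W=\{i:F(i)\geq i\}$, the function $F$ is finite. So we may assume that $W$ is infinite, and it suffices to treat the composite $F^*$ of $F$ with a one-to-one computable enumeration of $W$. The function $F^*$ lists $c$, where $c(m)=|\{i\leq m:F(i)=m\}|$, and $c$ is $0'$-computable. Hence the disjoint union of $\E_{F^*}$ and a computable copy of $\E(u-c)$ is a computable copy of $\E(u)$. It is $\Delta^0_2$ isomorphic to a copy whose infinite classes form a c.e.\ set, so $\Fin(F^*)$ is $\Delta^0_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Apply Theorem \ref{thm:real} with every $S_a=0''$. By part (3) of that theorem and Lemma \ref{lem:eq}, $\E(1_X)$ is $\Delta^0_2$ categorical. By Corollary \ref{cor:real}, the associated group $\G_X$ has degree of categoricity $\mathbf 0''$.

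(2) A computable equivalence structure with finitely many infinite classes is $\Delta^0_2$ categorical, since $0'$ again computes the sizes of the classes. Having finitely many infinite classes is a $\Sigma^0_3$ property. The condition in Lemma \ref{lem:eq} has the form $\forall e\,(\Pi^0_3\rightarrow\Sigma^0_4)$. So the index set is $\Pi^0_5$.

By (F3), it remains to construct, uniformly from uniformly $\Sigma^0_2$ sets $S_a$, a $\Delta^0_2$ set $X$ such that $\E(1_X)$ is $\Delta^0_2$ categorical if and only if every $S_a$ is cofinite. Choose an l.m.\ $V$ such that $V(a,k)$ is finite exactly when $k\in S_a$. Partition $\omega$ effectively into infinite sets $\Omega_{a,k}$. For $J\subseteq\{0,\dots,k-1\}$, put
\[
\beta(a,k,J)=\sup\{x\in\Omega_{a,k}: x<V(a,k)\ \&\ (\forall j\in J)\ x<U(j)\},
\]
with $\sup\emptyset=-1$. The relation $\beta(a,k,J)>m$ is c.e. Call $(a,k,J)$ \emph{legal} if $\beta(a,k,J)\geq0$, and $U(j)<\beta(a,k,J)$ for all $j<k$ outside $J$. Legality is a $\Sigma^0_2$ property. If a legal triple has finite value $x$, then
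\begin{equation}\label{eq:legal}
x\in\Omega_{a,k},\qquad J=\{j<k:U(j)>x\},\qquad x\neq U(j)\ \text{ for } j<k .
\end{equation}
So $x$ determines the triple, and the set $Y$ of finite values of legal triples is $\Delta^0_2$.

Using $0'$, go through $Y$ in increasing order. Given $x\in Y\cap\Omega_{a,k}$, ask whether some $e<a$, not yet defeated, has $U_e(j)=x$ for some $j\leq x$. If so, omit $x$ and declare the least such $e$ defeated. Otherwise, put $x$ into $X$. For each $a$, at most $a$ members of $\bigcup_k\Omega_{a,k}$ are omitted.

Suppose that every $S_a$ is cofinite, and let all finite values of $U_e$ lie in $X$. Then $e$ is never defeated. Let $U_e(j)=x\in\Omega_{a,k}$. If $a>e$, then $x<j$, since $x$ was not omitted. If $a\leq e$ and $k\notin S_a$, then $x$ lies in a fixed finite set, since there are only finitely many such triples. If $a\leq e$ and $k\in S_a$, then $k\leq\la e,j\ra$ by \eqref{eq:legal}, and $x<V(a,k)<\infty$. As $S_0,\dots,S_e$ are computable, these cases give a $0'$-computable bound for $U_e$ on $\Fin(U_e)$. By (F1) and Lemma \ref{lem:eq}, $\E(1_X)$ is $\Delta^0_2$ categorical.

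Now suppose that some $S_a$ is coinfinite, and fix this $a$. The legal triples $(a,k,J)$ whose values are not omitted form a $\Sigma^0_2$ set. By (F2), it is the one-to-one projection of a $\Pi^0_1$ set $R$ of quadruples $(a,k,J,w)$. Let $F$ equal $\beta(a,k,J)$ on $R$, and $\infty$ off $R$. Then $F$ is l.m., its finite values lie in $X$, and none is taken twice. We claim that
\[
U(j)=\infty\iff(\exists\,(a,k,J,w)\in R)\,[\,j\in J\ \&\ F(a,k,J,w)=\infty\,].
\]
The implication from right to left follows from the definition of $\beta$. For the other, choose $k>j$ outside $S_a$, and let $J=\{j'<k:U(j')=\infty\}$. This triple is legal and has value $\infty$.

If $\Fin(F)$ were $\Delta^0_2$, the claim would make the $\Pi^0_2$ complete set $\{j:U(j)=\infty\}$ a $\Sigma^0_2$ set. So by Lemma \ref{lem:eq}, $\E(1_X)$ is not $\Delta^0_2$ categorical.
\end{proof}

\section{Open Problems}

Theorem \ref{thm:formula} determines the arithmetical part of the spectrum of every computable group. For infinite Ulm length, however, it gives only a lower bound. Our argument inverts two jumps at a time, and the example in \cite{DMN0} shows that the l.m.\ functions needed at the successive steps may not be available uniformly.

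\begin{problem}
Determine the categoricity spectra of the computable Abelian $p$-groups of infinite Ulm length. Is each of them the set of upper bounds of a countable family of degrees?
\end{problem}

A torsion Abelian group is the direct sum of its primary components, and an isomorphism must handle all primes uniformly. At the computable level, this question is treated in \cite{MN}.

\begin{problem}
Which computable torsion Abelian groups are $\Delta^0_2$ categorical? Which arithmetical degrees are degrees of categoricity of torsion Abelian groups?
\end{problem}

\end{document}
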